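\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Qt}{\mathcal{Q}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}
\title{From Point Networks to Point-Countable Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space has a point-countable base if and only if each point $y$ can be given a countable family $\W(y)$ of open neighborhoods so that, whenever $(y_n)$ and $(z_n)$ converge to the same point of an open set $U$, we have $z_n \in W \subseteq U$ for some $n$ and some $W \in \W(y_n)$. The point-countable base problem of Collins, Reed and Roscoe asks whether constant sequences $(z_n)$ suffice. We show that they do in all $\theta$-spaces. The $\sigma$-finite form of the problem is solved for all spaces, which answers a question of Feng and Gartside for $P=\N$. An example shows that strong monotone monolithicity does not give a point-countable base.
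\end{abstract}

\maketitle

\section*{Introduction}

A point network attaches a small family of sets to each point of a space. A point-countable base, or a point-countable expandable network, is a single family which is small at every point. Passing from the single family to a point network is easy. This paper is about the way back.

Feng and Gartside \cite{FG} found the way back for compact spaces with $\N$-, $\N^\N$- or $\K(M)$-finite point networks, and so characterized the Eberlein, Talagrand and Gulko compacta. For general spaces they needed a \emph{strong} point network, and they left open whether that hypothesis can be dropped. Behind their question lies the point-countable base problem of Collins, Reed and Roscoe \cite{CRR}: does every space with a countable open point network have a point-countable base? The answer is known to be positive for spaces of density at most $\aleph_1$, for semi-stratifiable spaces, and when the point network is strong \cite{CRR,MRRC}. Gruenhage \cite{Gr} proved it for generalized ordered spaces.

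We give two methods, neither of which needs compactness, strong point networks, a bound on the density, or axioms beyond ZFC. The first yields the characterization in the abstract (Theorem~\ref{main_base}) and a companion for expandable networks (Theorem~\ref{main_net}). It solves the point-countable base problem for $\theta$-spaces, and so for all $\gamma$-spaces and all quasi-developable spaces (Theorem~\ref{theta}). The second shows that every space with an $\N$-finite point network has a $\sigma$-point finite expandable network, and a $\sigma$-point finite base if the point network is open (Theorem~\ref{main_fin}).

We do \emph{not} settle the point-countable base problem for all spaces. Theorem~\ref{main_base} reduces it to the question of whether a certain separate neighborhood condition can always be made a joint one.

\subsubsection*{Point Network Preliminaries}
A \emph{pair} in a space $X$ is an $a=(x_a,U_a)$ with $U_a$ open and $x_a \in U_a$. Suppose each point $y$ is given a family $\W(y)$ of sets containing $y$. We say that $y$ \emph{serves} the pair $a$ if $x_a \in W \subseteq U_a$ for some $W$ in $\W(y)$. Then $\W$ is a \emph{point network} if each pair $a$ has an open set $V(a)=V(x_a,U_a)$, with $x_a \in V(a) \subseteq U_a$, all of whose points serve $a$. We regard the operator $V$ as part of the point network.

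The point network is \emph{countable} if every $\W(y)$ is countable, and \emph{open} if every $\W(y)$ consists of open sets. It is \emph{strong} if the points of $V(a)$ even serve $(x_a,V(a))$. Countable point networks and countable open point networks are conditions (G) and open (G) of Collins and Roscoe \cite{CR}.

Let $P$ be a directed set. Following \cite{FG}, a point network is \emph{$P$-finite} if each $\W(y)$ is the union of finite families $\W_p(y)$, increasing with $p \in P$, and each pair $a$ has a $p(a)$ in $P$ such that every $y$ in $V(a)$ serves $a$ by a member of $\W_{p(a)}(y)$. We write $\K(M)$ for the compact subsets of $M$ ordered by inclusion.

\subsubsection*{Topological Preliminaries}
The theorems need no separation axioms, and the example is Tychonoff. An \emph{expandable network} (see \cite{DJP,FG}) is a collection of couples $(N,O)$, with $N \subseteq O$ and $O$ open, whose first coordinates form a network. We take these first coordinates to be non-empty. A collection of couples is point-countable (point finite) if each point lies in the second coordinate of only countably (finitely) many of them. It is $\sigma$-point finite if it is a countable union of point finite collections. In \cite{FG} this is called `$\N$-point finite'.

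\section*{Pointed Families}

Throughout this section $\W$ is a point network for a space $X$. The first two lemmas are versions of arguments in \cite{CRR,MRRC}. We include the short proofs.

\subsection*{Pointed Families give Networks and Bases}

A \emph{pointed family} is a collection of couples $(t,O)$ with $t \in X$ and $O$ open. We do not require that $t \in O$. It \emph{reaches} a pair $a$ if it has a member $(t,O)$ such that $x_a \in O$ and $t$ serves $a$.

\begin{lemma}\label{pointed} \

(1) Let $\W$ be countable. Then $X$ has a point-countable expandable network if and only if some point-countable pointed family reaches every pair. If this holds and $\W$ is open, then $X$ has a point-countable base.

(2) Let $\W$ be $\N$-finite, and suppose some $\sigma$-point finite pointed family reaches every pair. Then $X$ has a $\sigma$-point finite expandable network. If $\W$ is also open, then $X$ has a $\sigma$-point finite base.
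\end{lemma}

\begin{proof}
If $\Pt$ reaches every pair, then
\[ \{ (W \cap O, O) : (t,O) \in \Pt, \ W \in \W(t), \ W \cap O \ne \emptyset \} \]
is an expandable network. When $\W$ is open its first coordinates form a base. In case (1) both collections are point-countable. In case (2) write $\Pt=\bigcup_m \Pt_m$ with each $\Pt_m$ point finite. The members arising from $(t,O) \in \Pt_m$ and $W \in \W_n(t)$ form a point finite collection for each $m$ and $n$.

For the converse in (1), take a point-countable expandable network, and replace each $(N,O)$ by $(t,O)$ for one point $t$ of $N$. Given a pair $a$, choose $(N,O)$ with $x_a \in N \subseteq V(a)$. The corresponding point $t$ serves $a$.
\end{proof}

\subsection*{Point Networks give Refinements}

A \emph{grading} of $\W$ consists of sets of pairs $A_n$, for $n \in \N$, which together contain all pairs, and families $\W_n(y) \subseteq \W(y)$, such that for $a \in A_n$ every $y$ in $V(a)$ serves $a$ by a member of $\W_n(y)$. There is always the trivial grading, in which $A_n$ contains all pairs and $\W_n(y)=\W(y)$.

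\begin{lemma}\label{refine}
Fix a grading of $\W$, and let $(G_j)_{j \in J}$ be a family of open sets. There are open sets $O_{j,n} \subseteq G_j$, for $j \in J$ and $n \in \N$, which cover $\bigcup_j G_j$ and satisfy
\[ |\{ j : y \in O_{j,n}\}| \le |\W_n(y)| \quad \text{for all $y$ and $n$.} \]
In particular, if $\W$ is countable then every family of open sets has a point-countable open refinement with the same union.
\end{lemma}

\begin{proof}
Well-order $J$. For $x \in \bigcup_j G_j$ let $j(x)$ be the least $j$ with $x \in G_j$. Set
\[ O_{j,n} = \bigcup \{ V(x,G_j) : j(x)=j \text{ and } (x,G_j) \in A_n \}. \]
These sets cover $\bigcup_j G_j$. Fix $y$ and $n$. For each $j$ with $y \in O_{j,n}$, pick $x_j$ with $j(x_j)=j$ and $W_j \in \W_n(y)$ with $x_j \in W_j \subseteq G_j$. If $j<k$ then $x_k \notin G_j$, and so $W_j \ne W_k$.
\end{proof}

\subsection*{Least Indices glue Pointed Families}

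In Lemma~\ref{refine} a point chooses the least open set containing it. The idea of the next lemma is to let a pair choose the least member of a list of entire pointed families. A single open set cannot be shrunk without changing its place in a well-order. A family can be closed under shrinking in advance, so a pair can improve its witness while keeping the same index.

\begin{lemma}\label{glue}
Let $(\Pt_i)_{i<\tau}$ be point-countable pointed families, where $\tau$ is an ordinal. For each pair $a$ let $I(a)$ be a non-empty subset of $\tau$ such that $\Pt_i$ reaches $a$ for every $i \in I(a)$. Put $i(a)=\min I(a)$.

Suppose each pair $a$ is given an open neighborhood $V^*(a)$ of $x_a$. Suppose also that, for each point $y$, the pairs $a$ with $y \in V^*(a)$ can be labelled with countably many labels so that
\[ \text{if $a$ and $b$ have the same label, then } i(a) \in I(b). \]
Then some point-countable pointed family reaches every pair.
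\end{lemma}

\begin{proof}
If $a$ and $b$ have the same label at $y$ then $i(b) \le i(a)$, and by symmetry $i(a)=i(b)$. So each $y$ belongs to the open set
\[ D_i=\bigcup \{ V^*(a) : i(a)=i\} \]
for only countably many $i$. Hence $\{ (t,O \cap D_i) : i<\tau, \ (t,O) \in \Pt_i\}$ is point-countable. It reaches each pair $a$, because $\Pt_{i(a)}$ does and $x_a \in D_{i(a)}$.
\end{proof}

\section*{Countable Point Networks}

In this section $(H_i)_{i<\tau}$ lists the non-empty open subsets of $X$.

\subsection*{Weakly Wide Point Networks give Expandable Networks}

In a strong point network the set $W$ lies inside $V(a)$. We consider the opposite inclusion, and a weakening of it which is also useful in spaces that are not first countable.

\begin{defn}
A point network $\W$ is \emph{wide} if for each pair $a$ and each $y \in V(a)$ there is a $W \in \W(y)$ with $V(a) \subseteq W \subseteq U_a$.

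It is \emph{weakly wide} if each point $z$ can be given a countable set $K(z) \subseteq X$ so that the following holds. For each pair $a$ and each $y \in V(a)$ there is a $W \in \W(y)$, with $x_a \in W \subseteq U_a$, which meets $K(z)$ for every $z \in V(a)$.
\end{defn}

Taking $K(z)=\{z\}$ shows that wide point networks are weakly wide. In both definitions $W$ may vary with $y$.

\begin{theorem}\label{main_net}
A space has a point-countable expandable network if and only if it has a weakly wide countable point network.
\end{theorem}

\begin{proof}
Let $\mathcal{N}$ be a point-countable expandable network, and pick $t_N \in N$ for each first coordinate $N$. Set
\[ \W(y)=\{N \cup \{y\} : (N,O) \in \mathcal{N}, \ y \in O\}, \qquad K(y)=\{t_N : (N,O) \in \mathcal{N}, \ y \in O\}. \]
For a pair $a$ choose $(N,O)$ with $x_a \in N \subseteq U_a$, and let $V(a)=O \cap U_a$. This is a weakly wide countable point network.

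Conversely, let $\W$ be a countable point network which is weakly wide with respect to $K$. Enlarging the sets $K(z)$ does no harm. So, closing off in countably many steps, we assume that $z \in K(z)$, and that $K(z') \subseteq K(z)$ whenever $z' \in K(z)$. For a pair $a$ put
\[ S(a)=\{ z \in X : K(z) \cap V(a) \ne \emptyset\}. \]
Then $V(a) \subseteq S(a)$, and
\[ \text{if $K(z)$ meets $S(a)$, then } z \in S(a). \tag{$\star$} \]
We verify the hypotheses of Lemma~\ref{glue}.

\medskip
\noindent\emph{The families.} For each non-empty open $G$ pick a point $z_G \in G$. By Lemma~\ref{refine}, fix a point-countable cover $\V(G)$ of $G$ by non-empty open sets which refines $\{V(t,G) : t \in G\}$. Define
\[ \G_i^0=\{H_i\}, \qquad \G_i^{n+1}=\bigcup \{\V(G) : G \in \G_i^n\}, \qquad \G_i=\bigcup_n \G_i^n. \]
Members of $\V(G)$ are subsets of $G$, so by induction each $\G_i^n$ is point-countable. Hence so is $\G_i$, and so is the pointed family
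\[ \Pt_i=\{(t,G) : G \in \G_i, \ t \in K(z_G)\}. \]

\noindent\emph{The indices.} Let $I(a)$ be the set of all $i$ such that $x_a \in G \subseteq S(a)$ for some $G \in \G_i$. It contains any $i$ with $H_i=V(a)$. If $G$ witnesses that $i \in I(a)$, then $K(z_G)$ contains a point of $V(a)$. That point serves $a$, so $\Pt_i$ reaches $a$.

\medskip
\noindent\emph{The neighborhoods.} Let $i(a)=\min I(a)$, and fix $G_a \in \G_{i(a)}$ with $x_a \in G_a \subseteq S(a)$. Choose $G'_a \in \V(G_a)$ containing $x_a$, and $t_a \in G_a$ with $G'_a \subseteq V(t_a,G_a)$. The essential point is that $G'_a$ is still a member of $\G_{i(a)}$. Put $V^*(a)=V(x_a,G'_a)$.

\medskip
\noindent\emph{The labels.} Let $y \in V^*(a)$. There is a $W_1 \in \W(y)$ with $x_a \in W_1 \subseteq G'_a$. Also $y \in G'_a \subseteq V(t_a,G_a)$. So weak wideness, applied to the pair $(t_a,G_a)$, gives a $W_2 \in \W(y)$ with $W_2 \subseteq G_a$ which meets $K(z)$ for every $z \in G'_a$. Label $a$ with $(W_1,W_2)$. Only countably many labels are used at $y$.

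Suppose $b$ has the same label at $y$. Then
\[ x_b \in W_1 \subseteq G'_a \qquad \text{and} \qquad W_2 \subseteq G_b \subseteq S(b). \]
For each $z \in G'_a$ the set $K(z)$ meets $W_2$, and hence meets $S(b)$. By $(\star)$, $z \in S(b)$. Thus $x_b \in G'_a \subseteq S(b)$, which shows that $i(a) \in I(b)$.

Lemma~\ref{glue} and Lemma~\ref{pointed}~(1) now complete the proof.
\end{proof}

\subsection*{One Open Set at a Time}

Suppose the sets $V(x,U)$, as both $x$ and $U$ vary, form a point-countable family. Then they are a point-countable base. For open point networks it turns out to be enough to know this for each $U$ separately, with no connection between different open sets.

\begin{prop}\label{local}
Let $\W$ be a countable open point network for $X$. Suppose that for each open $U$ the collection of sets $\V(U)=\{V(x,U) : x \in U\}$ is point-countable. Then $X$ has a point-countable base.
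\end{prop}

\begin{proof}
Let $G$ be open. For each $T \in \V(G)$ and each $O \in \V(T)$ choose one point $t \in T$ with $O=V(t,T)$. Let $\Qt(G)$ be the collection of the resulting couples $(t,O)$. As $O \subseteq T$, it is point-countable. Taking $T=V(x,G)$ and $O=V(x,T)$ we see:
\[ \text{if $x \in G$ and $T=V(x,G)$, some $(t,O) \in \Qt(G)$ has $t \in T$ and $x \in O=V(t,T)$.} \tag{$\ast$} \]

Let $\Pt_i^0=\Qt(H_i)$, and
\[ \Pt_i^{n+1}=\{ (t',O \cap O') : (t,O) \in \Pt_i^n, \ G \in \W(t), \ (t',O') \in \Qt(G)\}. \]
This makes sense because $\W$ is open. By induction each $\Pt_i^n$ is point-countable, and hence so is $\Pt_i=\bigcup_n \Pt_i^n$. Let $I(a)$ be the set of all $i$ such that $\Pt_i$ reaches $a$. By $(\ast)$ it contains any $i$ with $H_i=U_a$. Let $i(a)=\min I(a)$.

Fix a pair $a$. There are $(t,O) \in \Pt_{i(a)}$ and $G \in \W(t)$ with $x_a \in O$ and $x_a \in G \subseteq U_a$. Put $T_a=V(x_a,G)$, and note that every point of $T_a$ serves $a$. By $(\ast)$ there is a $(t_a,O') \in \Qt(G)$ with $t_a \in T_a$ and $x_a \in O'=V(t_a,T_a)$. Put $O_a=O \cap O'$ and $V^*(a)=V(x_a,O_a)$. Then $(t_a,O_a) \in \Pt_{i(a)}$.

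Let $y \in V^*(a)$. As $y$ also lies in $V(t_a,T_a)$, there are $W_1$ and $W_2$ in $\W(y)$ with
\[ x_a \in W_1 \subseteq O_a \qquad \text{and} \qquad t_a \in W_2 \subseteq T_a. \]
Label $a$ with $(W_1,W_2)$. If $b$ has the same label at $y$, then $x_b \in W_1 \subseteq O_a$ and $t_a \in W_2 \subseteq T_b$. So $t_a$ serves $b$, and $\Pt_{i(a)}$ reaches $b$. Thus $i(a) \in I(b)$. Now apply Lemma~\ref{glue} and Lemma~\ref{pointed}~(1).
\end{proof}

\subsection*{Characterizations of Point-Countable Bases}

Given families $\W(y)$ and an open set $U$, write
\[ R_U=\{ (z,y) \in U \times U : z \in W \subseteq U \text{ for some } W \in \W(y)\}. \]
To say that $\W$ is a point network is to say that, for every pair $(x,U)$, the relation $R_U$ contains $\{x\} \times V$ for some neighborhood $V$ of $x$. If $\W$ is an open point network then $R_U$ contains a set $V \times \{x\}$ as well. So $R_U$ is a neighborhood of the diagonal in each variable separately. Condition (4) below asks for the joint version.

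\begin{theorem}\label{main_base}
For any space $X$ the following are equivalent:

(1) $X$ has a point-countable base,

(2) $X$ has a wide countable point network,

(3) $X$ has a weakly wide countable open point network,

(4) each point $y$ can be given a countable family $\W(y)$ of open neighborhoods so that, for every open $U$, the relation $R_U$ is a neighborhood of the diagonal in $U \times U$, and

(5) each point $y$ can be given a countable family $\W(y)$ of open neighborhoods so that, whenever $(y_n)$ and $(z_n)$ both converge to a point $x$ of an open set $U$, there are $n$ and $W \in \W(y_n)$ with $z_n \in W \subseteq U$.
\end{theorem}

\begin{proof}
Let $\mathcal{B}$ be a point-countable base. Put $\W(y)=\{B \in \mathcal{B} : y \in B\}$, and choose $V(a) \in \mathcal{B}$ with $x_a \in V(a) \subseteq U_a$. This gives both (2) and (5).

Assume (2). Replace each member of $\W(y)$ by its interior, discarding those which no longer contain $y$. As the sets $V(a)$ are open, the result is still a wide point network. So (3) holds. That (3) implies (1) follows from Theorem~\ref{main_net} and Lemma~\ref{pointed}~(1).

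Assume (5). Constant sequences show that $\W(x)$ is a base at $x$, so $X$ is first countable. If $R_U$ were not a neighborhood of $(x,x)$, for some $x \in U$, there would be couples $(z_n,y_n)$ in $(U \times U) \setminus R_U$ converging to $(x,x)$. This contradicts (5), so (4) holds.

Assume (4). Then $\W$ is a countable open point network. Each open $U$ is the union of the open sets $T$ with $T \times T \subseteq R_U$. By Lemma~\ref{refine} this cover of $U$ has a point-countable open refinement. Redefine $V(x,U)$ to be a member of that refinement containing $x$. All its points serve $(x,U)$. Now Proposition~\ref{local} gives (1).
\end{proof}

If in (5) we allow only $z_n=x$, we obtain exactly the countable open point networks. So the point-countable base problem asks whether families which work for one convergent sequence can always be replaced by families which work for two.

\subsection*{An Application to $\theta$-Spaces}

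Following Hodel \cite{Ho}, $X$ is a \emph{$\theta$-space} if each point $x$ has open neighborhoods $g(n,x)$, for $n \in \N$, with the following property. If $y_n \in g(n,x)$ and $x,x_n \in g(n,y_n)$ for all $n$, then $x$ is a cluster point of $(x_n)$. Equivalently, for each pair $(x,U)$ there is an $n$ such that
\[ y \in g(n,x) \text{ and } x \in g(n,y) \quad \text{imply} \quad g(n,y) \subseteq U. \tag{$\theta$} \]
The $\gamma$-spaces, which include the quasi-metrizable spaces, are defined by the same condition with the clause `$x \in g(n,y)$' omitted. Quasi-developable spaces are $\theta$-spaces too. Indeed, given a quasi-development $(\G_n)$, let $g(n,x)$ be a member of $\G_n$ containing $x$ if there is one, and $X$ otherwise.

In the next theorem the point network need not be open.

\begin{theorem}\label{theta}
A $\theta$-space has a point-countable base if and only if it has a countable point network.
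\end{theorem}

\begin{proof}
Only one direction needs proof. Let $\W$ be a countable point network. For $W \subseteq X$ and $n \in \N$ set
\[ C_n(W)=\{ u \in W : W \subseteq g(n,u)\}, \qquad W^{[n]}=\bigcup \{g(n,u) : u \in C_n(W)\}. \]
Let $\W'(y)=\{W^{[n]} : W \in \W(y), \ n \in \N, \ C_n(W) \ne \emptyset\}$. This is a countable family of sets containing $y$.

Given a pair $(x,U)$, take $n$ as in $(\theta)$, and put $V'(x,U)=V(x,g(n,x))$. Let $y \in V'(x,U)$, and pick $W \in \W(y)$ with $x \in W \subseteq g(n,x)$. Then $x \in C_n(W)$, so
\[ V'(x,U) \subseteq g(n,x) \subseteq W^{[n]}. \]
If $u \in C_n(W)$ then $u \in g(n,x)$ and $x \in g(n,u)$, so $g(n,u) \subseteq U$. Hence $W^{[n]} \subseteq U$. Thus $\W'$, with the operator $V'$, is wide, and Theorem~\ref{main_base} applies.
\end{proof}

\section*{Finite Point Networks}

\subsection*{The Question}
Feng and Gartside prove that a space has a $\sigma$-point finite expandable network if and only if it has an $\N$-finite \emph{strong} point network. In the last subsection of \cite{FG} they leave open whether, outside compact spaces, a $P$-finite point network always yields a $P$-finite strong one. We show that it does for $P=\N$. For $P=\K(M)$ we obtain a point-countable expandable network. No form of wideness is needed here.

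\subsection*{Finite Gradings give Pointed Families}

\begin{prop}\label{finite}
Let $\W$ be a countable point network with a grading such that each pair $a$ lies in some $A_n$ for which $\W_n(x_a)$ is finite. Then some point-countable pointed family reaches every pair. If all the families $\W_n(y)$ are finite, it can be taken $\sigma$-point finite.
\end{prop}

\begin{proof}
For each set $B$ of pairs, apply Lemma~\ref{refine} to $(V(b))_{b \in B}$. This gives open sets $O(B,b,m) \subseteq V(b)$, for $b \in B$ and $m \in \N$.

Fix $n$. We define by recursion a tree of finite sequences $s$, each with a set of pairs $B_s$ and an open set $O_s$. For the empty sequence let $B_\emptyset=A_n$ and $O_\emptyset=X$. The immediate successors of $s$ are the sequences $s'=s^\frown (b,m)$ with $b \in B_s$ and $m \in \N$. For these put
\[ t_{s'}=x_b, \qquad O_{s'}=O_s \cap O(B_s,b,m), \qquad B_{s'}=\{c \in B_s : x_b \notin U_c\}. \]
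Let $\Pt$ consist of all $(t_s,O_s)$, for all $n$ and all non-empty $s$ in the corresponding tree.

Fix $n$ and $m_1, \ldots, m_k$. By induction on $k$, a point $y$ lies in $O_s$ for at most $|\W_{m_1}(y)| \cdots |\W_{m_k}(y)|$ sequences of the form $s=((b_1,m_1), \ldots, (b_k,m_k))$. Hence $\Pt$ is point-countable, and it is $\sigma$-point finite if all the $\W_m(y)$ are finite.

We claim that for each pair $a$ there is a $(t,O) \in \Pt$ with $x_a \in O$ and $t \in U_a$. Suppose not. Choose $n$ with $a \in A_n$ and $\W_n(x_a)$ finite, and work in the tree for $n$. Say that $s$ is \emph{live} if $a \in B_s$ and $x_a \in O_s$. The empty sequence is live. If $s$ is live then $x_a \in \bigcup \{V(b) : b \in B_s\}$, so $x_a \in O(B_s,b,m)$ for some $b \in B_s$ and some $m$. Let $s'=s^\frown(b,m)$. Then $x_a \in O_{s'}$, so by our supposition $x_b \notin U_a$. Hence $s'$ is live.

We obtain an infinite branch $(b_1,m_1), (b_2,m_2), \ldots$ with $b_j \in A_n$ and $x_a \in V(b_j)$ for all $j$. Pick $W_j \in \W_n(x_a)$ with $x_{b_j} \in W_j \subseteq U_{b_j}$. If $j<k$ then $x_{b_j} \notin U_{b_k}$, so $W_j \ne W_k$. This contradicts the finiteness of $\W_n(x_a)$, and proves the claim.

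Applying the claim to $(x_a,V(a))$ shows that $\Pt$ reaches $a$.
\end{proof}

\subsection*{Characterizations in the $\sigma$-Finite Case}

\begin{theorem}\label{main_fin}
For any space $X$ the following are equivalent:

(1) $X$ has an $\N$-finite point network,

(2) $X$ has a $\sigma$-point finite expandable network, and

(3) $X$ has an $\N$-finite strong point network.

Further, $X$ has a $\sigma$-point finite base if and only if it has an $\N$-finite open point network.
\end{theorem}

\begin{proof}
An $\N$-finite point network is graded by its families $\W_n(y)$ and the sets $A_n=\{a : p(a)=n\}$. So Proposition~\ref{finite} and Lemma~\ref{pointed}~(2) show that (1) implies (2). They also give a $\sigma$-point finite base when the point network is open.

That (2) implies (3) is in \cite{FG}, and we recall the argument. Write the expandable network as an increasing union of point finite collections $\mathcal{N}_n$, and put $\W_n(y)=\{N \cup \{y\} : (N,O) \in \mathcal{N}_n, \ y \in O\}$. Given a pair $a$, choose $n$ and $(N,O) \in \mathcal{N}_n$ with $x_a \in N \subseteq U_a$, and let $p(a)=n$ and $V(a)=O \cap U_a$. If we start from a $\sigma$-point finite base, with $N=O$, this point network is open. Trivially (3) implies (1).
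\end{proof}

Feng and Gartside show that a perfect image of a space with an $\N$-finite point network again has one \cite{FG}. So their route to the preservation of Eberlein compacta extends to all spaces.

\begin{cor}
A perfect image of a space with a $\sigma$-point finite expandable network has a $\sigma$-point finite expandable network.
\end{cor}

We can also solve the point-countable base problem for the point networks associated with Talagrand and Gulko compacta.

\begin{theorem}
Let $P$ be $\N^\N$, or $\K(M)$ for a separable metrizable $M$. Every space with a $P$-finite point network has a point-countable expandable network. If the point network is open, the space has a point-countable base.
\end{theorem}

\begin{proof}
Give $P$ the product topology or the Vietoris topology. Then $P$ is separable metrizable, and every convergent sequence in $P$ has an upper bound. Let $\{T_n : n \in \N\}$ be a base for $P$. Grade the point network by the sets $A_n=\{a : p(a) \in T_n\}$ and the families $\W_{T_n}(y)=\bigcup \{\W_p(y) : p \in T_n\}$.

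As observed in \cite{FG}, for each $p$ and $y$ there is an $n$ with $p \in T_n$ and $\W_{T_n}(y)$ finite. Otherwise we could find $p_k \to p$ and distinct sets $W_k \in \W_{p_k}(y)$, and an upper bound $q$ of the $p_k$ would have $\W_q(y)$ infinite. It follows that each $\W(y)$ is countable. Taking $p=p(a)$ and $y=x_a$, we see that Proposition~\ref{finite} applies. Now use Lemma~\ref{pointed}~(1).
\end{proof}

\section*{Without Point Networks}

\subsection*{A Monolithic Counter-Example}

Tkachuk \cite{Tk} calls $X$ \emph{strongly monotonically monolithic} if each $A \subseteq X$ can be given a family $\mathcal{O}(A)$ of open sets, containing a base at every point of $\cl{A}$, such that $|\mathcal{O}(A)| \le \max(|A|,\aleph_0)$, and such that $\mathcal{O}$ preserves inclusions and unions of increasing well-ordered chains. A countable open point network gives such an operator, namely $\mathcal{O}(A)=\bigcup \{\W(y) : y \in A\}$.

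The difference is that a member of $\mathcal{O}(A)$ may depend on several points of $A$ together. All our proofs used the fact that a single point serves a pair. The next example shows that allowing two points already makes the answer to the point-countable base problem negative, even for Moore spaces.

\begin{exam}
There is a zero-dimensional Moore space which is strongly monotonically monolithic but not metaLindelof. In particular it has no point-countable base, and no countable point network.
\end{exam}

\begin{proof}
Let $Z$ be the set of all functions from $\omega$ to $\omega_1$. For $n \in \omega$ let $\E_n$ be the collection of all uncountable $E \subseteq Z$ such that any two distinct members of $E$ first differ at coordinate $n$. If $E \in \E_n$, $E' \in \E_m$ and $n \ne m$, then $|E \cap E'| \le 1$. Let $X$ be the disjoint union of $Z$ and $\E=\bigcup_n \E_n$. The points of $\E$ are isolated, and the basic neighborhoods of $z \in Z$ are
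\[ U_k(z)=\{z\} \cup \{E : z \in E \text{ and } E \in \E_n \text{ for some } n \ge k\}. \]

If $z$ and $z'$ first differ at $l$, then $U_0(z) \cap U_{l+1}(z')=\emptyset$. If $E \in \E_n$, then $E$ lies in no $U_{n+1}(z)$. It follows that $X$ is Hausdorff and the basic open sets are closed. The covers $\{U_k(z) : z \in Z\} \cup \{\{E\} : E \in \E\}$, for $k \in \omega$, form a development.

For $A \subseteq X$ let $A^+$ consist of the points of $A \cap Z$, together with the points of $E \cap E'$ for all $E \in A \cap \E_n$ and $E' \in A \cap \E_m$ with $n \ne m$. Put
\[ \mathcal{O}(A)=\{\{E\} : E \in A \cap \E\} \cup \{U_k(z) : z \in A^+, \ k \in \omega\}. \]
Then $\mathcal{O}(A)$ is the union of the countable families $\mathcal{O}(F)$ for $F \subseteq A$ with $|F| \le 2$. So $\mathcal{O}$ satisfies the cardinality bound, and preserves inclusions and unions of chains. If $z \in Z$ lies in $\cl{A} \setminus A$, then $z$ belongs to a member of $A \cap \E_n$ for infinitely many $n$, and so $z \in A^+$. Hence $X$ is strongly monotonically monolithic.

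Now take any open refinement of the cover $\{U_0(z) : z \in Z\}$ of $X$. For each $z \in Z$ choose a member $R_z$ containing $z$, and $f(z) \in \omega$ with $U_{f(z)}(z) \subseteq R_z$. The sets $R_z$ are distinct, as $R_z \cap Z=\{z\}$. Apply the Baire category theorem to $Z$, viewed as a countable power of a discrete space. For some $k$, the set $f^{-1}\{k\}$ is dense among the extensions of some finite sequence $s$. Extending $s$, we may assume its length $n$ is at least $k$. For each $\alpha<\omega_1$ pick $z_\alpha$ extending $s^\frown \alpha$ with $f(z_\alpha)=k$. Then $E=\{z_\alpha : \alpha<\omega_1\}$ is in $\E_n$, and as a point of $X$ it lies in every $R_{z_\alpha}$. So $X$ is not metaLindelof. The remaining claims follow from Lemma~\ref{refine}.
\end{proof}

\end{document}
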